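\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqn}{\mathbb{F}_{q^n}}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Linear maximum rank distance codes from twisted symmetric and alternating forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct two mutually dual families of $\Fq$-linear maximum rank distance (MRD) codes in $M_n(\Fq)$. For every $q\geq 3$, every $n\geq 5$ and every minimum distance $3\leq d\leq n-1$, they contain codes which are inequivalent to the twisted Gabidulin codes and to all other previously known constructions. We solve the equivalence problem for these codes and calculate their automorphism groups. Subcodes and their duals cover the distances $d=n$ and $d=2$ when $q\geq4$. In particular we obtain, for every $q\geq 4$ and $n\geq 5$, semifields of dimension $n$ over $\Fq$ which are not isotopic to a field or a generalised twisted field. This extends the counterexamples of Nagy and Zhou to Kaplansky's conjecture, which require $q\equiv1\pmod 3$ and $\gcd(n,6)=1$.
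\end{abstract}

\section{Preliminaries}

\subsection{Rank metric codes}

Let $q=p^e$ with $p$ prime. A {\it rank metric code} is a subset $\C$ of $M_n(\Fq)$, with distance $\rank(X-Y)$. If its minimum distance is $n-k+1$ then $|\C|\leq q^{nk}$, and $\C$ is an {\it MRD-code} when equality holds. We call $\C$ {\it linear} if it is an $\Fq$-subspace, and record the parameters of a linear MRD-code as $[n^2,nk,n-k+1]$.

Linear MRD-codes exist for all $q,n,k$, by work of Delsarte \cite{Delsarte} and Gabidulin \cite{Gab}. Sheekey \cite{Sh16} found a second family for all $n$, $k$ and $q>2$, the {\it twisted Gabidulin codes}, by linking the first and last coefficients of a linearized polynomial. The general constructions which have appeared since then also impose conditions on these two coefficients only. In this paper we deform the Gabidulin code in all of its non-constant coefficients at once, and show that the resulting codes cannot be obtained in the earlier way.

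\subsection{Equivalence}

Two codes $\C,\C'$ are {\it equivalent} if $\C'=A\C^\rho B$ for some invertible matrices $A,B$ and some $\rho\in\Aut(\Fq)$ acting on entries. The equivalences from $\C$ to itself form its {\it automorphism group}. The {\it left} and {\it right idealisers} of $\C$ are $\{A:A\C\subseteq\C\}$ and $\{B:\C B\subseteq\C\}$. Their orders are invariant under equivalence, and so is the linearity of $\C$. The {\it adjoint} $\hat\C$ is the set of transposes of the elements of $\C$.

\subsection{(Pre)semifields}

A {\it presemifield} of dimension $n$ over $\Fq$ is an $\Fq$-bilinear multiplication on $\Fq^n$ without zero divisors. Its maps of left multiplication form its {\it spread set}, which is a linear MRD-code with $k=1$, and every such code arises in this way. Isotopy of presemifields corresponds to equivalence of spread sets. The three nuclei are found among the idealisers of the spread sets of the presemifield and its opposite; see \cite{LaPo} or \cite[Section 2]{NZ}. Up to equivalence, the spread sets of the field $\Fqn$ and of Albert's {\it generalised twisted fields} \cite{Albert} with centre containing $\Fq$ have the form
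\begin{equation}\label{eq:gtf}
\{x\mapsto ax+c\,a^{\rho}x^{\tau}:a\in\Fqn\},\qquad c\in\Fqn,\quad\rho,\tau\in\Gal(\Fqn/\Fq).
\end{equation}

\subsection{Delsarte's duality theorem}

The {\it Delsarte dual} $\C^\perp$ of a linear code is its orthogonal complement with respect to the form $\tr(XY^T)$. Equivalent codes have equivalent duals.

\begin{theorem}[{\cite[Theorem 5.5]{Delsarte}}]\label{thm:delsarte}
If $1\leq k\leq n-1$ and $\C$ is an $[n^2,nk,n-k+1]$ MRD-code, then $\C^\perp$ is an $[n^2,n(n-k),k+1]$ MRD-code.
\end{theorem}

\subsection{Known constructions and classifications}\label{ssec:known}

For a generator $\sigma$ of $\Gal(\Fqn/\Fq)$, the {\it generalised Gabidulin code} \cite{KsGa} is the following space of $\Fq$-linear maps on $\Fqn$:
\[
\G_{k,\sigma}=\{f_0x+f_1x^\sigma+\cdots+f_{k-1}x^{\sigma^{k-1}}:f_i\in\Fqn\}.
\]
We call a code of size $q^{nk}$ {\it near-Gabidulin} if it is equivalent to a code $\C$ with
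\begin{equation}\label{eq:near}
\G_{k-1,\sigma}\circ x^\sigma\ \subseteq\ \C\ \subseteq\ \G_{k+1,\sigma}
\end{equation}
for some $\sigma$. This class includes all the codes $\HH_k(\phi_1,\phi_2)$ proposed in \cite{Sh16}. To our knowledge, every known additive MRD-code in $M_n(\Fq)$ with $2\leq k\leq n-2$ is of one of the following kinds; see \cite[Table 1]{GLNS} and \cite{LMSV}.
\begin{itemize}
\item[(I)] Near-Gabidulin codes. These include the generalised and additive twisted Gabidulin codes \cite{Sh16,LTZ,OtOz}, the Trombetti--Zhou codes \cite{TZ}, and the case $s=1$ of the constructions in (II).
\item[(II)] Codes obtained from a skew polynomial ring by reduction modulo an irreducible central polynomial of degree $s\geq2$. These are due to Sheekey \cite{Sh20}, to Lobillo, Santonastaso and Sheekey \cite{LSS}, and to Longobardi, Marino, Santonastaso and Vincotte \cite{LMSV}.
\item[(III)] Codes with an idealiser of order $q^n$, such as those arising from scattered polynomials; see for example \cite{GGLT}.
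\end{itemize}
For instance, when $q$ and $n>7$ are both prime, the generalised twisted Gabidulin codes appear to be the only known examples.

Many more constructions are available when $k=1$, but few of them apply when $n$ is prime. For $n=3$, Menichetti \cite{Men} proved that there are only the codes (\ref{eq:gtf}), and Kaplansky conjectured the same for $n=5$ and large $q$. Nagy and Zhou \cite{NZ} recently disproved this, with examples for $q\equiv1\pmod3$ and all $n\geq5$ coprime to $6$.

We will prove the following.

\begin{theorem}\label{thm:main}
Let $n\geq5$.
\begin{itemize}
\item[(a)] Suppose $q\geq3$ and $2\leq k\leq n-2$. Then there is a linear $[n^2,nk,n-k+1]$ MRD-code which is not near-Gabidulin, and whose idealisers are both $\Fq$. It is not equivalent to any code in {\rm(I)--(III)}, nor to the adjoint or dual of one. There are at least $\varphi(n)(q-2)/(2e)$ inequivalent such codes, and at least $\varphi(n)(q-2)/e$ if $3\leq k\leq n-3$, where $\varphi$ is Euler's function.
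\item[(b)] Suppose $q\geq4$ and $k\in\{1,n-1\}$. Then there is a linear $[n^2,nk,n-k+1]$ MRD-code whose idealisers are both $\Fq$, and which is not equivalent to a code {\rm(\ref{eq:gtf})} or to the dual of one.
\end{itemize}
\end{theorem}

Part (a) is false for $q=2$: for $n\leq6$, every additive MRD-code in $M_n(\mathbb F_2)$ with $k=2$ is a generalised Gabidulin code \cite{Sh18}. The same paper shows that $M_4(\mathbb F_3)$ contains no additive MRD-codes with $k=2$ beyond the constructions known at the time. We do not settle the case $q=2$ for larger $n$.

The polynomials that we use are twisted versions of those defining the codes of alternating forms of Delsarte and Goethals \cite{DG}, and of symmetric forms of Schmidt \cite{Schmidt}. The closest earlier work is that of Santonastaso and Zhou \cite{SZ}. They reduce self-adjoint skew Laurent polynomials modulo a self-reciprocal polynomial, and obtain optimal codes of Hermitian matrices. Our construction amounts to reducing such polynomials at a point which is {\it not} fixed by the involution, and this gives optimal codes in the full matrix space. The invariant $\fg(\C)$ below is a two-sided version of their Lyapunov invariant. Section \ref{sec:semi} generalises the multiplication and the factorisation found in \cite{NZ}.

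\section{Linearized polynomials, and a bound on their kernels}

From now on $\sigma$ is a generator of $\Gal(\Fqn/\Fq)$, and $N$ and $\Tr$ are the norm and trace from $\Fqn$ to $\Fq$. We identify $M_n(\Fq)$ with the ring $L_n$ of linearized polynomials $f=\sum_{i\in\mathbb Z/n\mathbb Z}f_ix^{\sigma^i}$, $f_i\in\Fqn$, under composition. Equivalences then take the form $f\mapsto u\circ f^\rho\circ v$, where $u,v\in L_n$ are invertible and $\rho\in\Aut(\Fqn)$ acts on coefficients.

The adjoint of $f$ with respect to $\Tr(xy)$ is $\hat f=\sum_i(f_ix)^{\sigma^{-i}}$, and it has the same rank as $f$. We take Delsarte duals with respect to
\[
b(f,g)=\tr(f\circ\hat g)=\Tr\Big(\sum_if_ig_i\Big).
\]
These adjoints and duals agree with the matrix versions up to equivalence.

For $\mu\in\Fqn$ and $i\geq0$ put $N_i(\mu)=\mu\mu^\sigma\cdots\mu^{\sigma^{i-1}}$, and let $D_\mu(x)=\mu x^\sigma$. For $\mu\neq0$ we have
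\[
D_\mu^i(x)=N_i(\mu)x^{\sigma^i},\qquad D_\mu^{-i}(x)=\big(x/N_i(\mu)\big)^{\sigma^{-i}}.
\]
The next lemma goes back to Lam and Leroy \cite{LL}, and underlies the linearized Reed--Solomon codes of Mart\'inez-Pe\~nas \cite{MP}. We include the short proof.

\begin{lemma}\label{lem:kernels}
Let $r\leq s$ be integers, let $p_r,\ldots,p_s\in\Fqn$ be not all zero, and put $P_\mu=\sum_{i=r}^sp_iD_\mu^i$. If $\mu_1,\ldots,\mu_t\in\Fqn^\times$ have distinct norms, then
\[
\sum_{j=1}^t\dim_{\Fq}\ker P_{\mu_j}\leq s-r.
\]
\end{lemma}

\begin{proof}
We may discard zero coefficients at both ends, compose on the right with a power of $D_\mu$, and scale. Thus we assume that $r=0$, $p_0\neq0$ and $p_s=1$, and also that $s\geq1$. Let $M$ be the $s\times s$ companion matrix of these coefficients; it is invertible. For $u\in\ker P_\mu$, the column vector $w(u)=(u,D_\mu u,\ldots,D_\mu^{s-1}u)^T$ satisfies $\mu\,w(u)^\sigma=Mw(u)$. Iterating gives
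\[
N(\mu)\,w(u)=M^{\sigma^{n-1}}\cdots M^\sigma M\,w(u).
\]
So $w(u)$ lies in the $N(\mu)$-eigenspace of a matrix which does not depend on $\mu$. It remains to show that $\Fq$-independent elements $u_i\in\ker P_\mu$ give $\Fqn$-independent vectors $w(u_i)$.

Suppose not, and take a shortest relation $\sum c_iw(u_i)=0$ with one coefficient equal to $1$. Applying $\sigma$ and multiplying by $\mu M^{-1}$ gives $\sum c_i^\sigma w(u_i)=0$. By minimality $c_i^\sigma=c_i$ for all $i$. The first coordinates then give an $\Fq$-relation between the $u_i$, a contradiction.
\end{proof}

To tell codes apart we extend scalars to an algebraic closure $\Omega$ of $\Fq$. The {\it Dickson matrix} of $f$ has rows and columns indexed by $\Gal(\Fqn/\Fq)$. Writing $j$ for $\sigma^j$, its $(j,j+i)$ entry is $f_i^{\sigma^j}$. It is conjugate to the matrix of $f$ by a fixed Moore matrix. Hence the $\Omega$-span $\overline\C$ of the Dickson matrices of a linear code $\C$ is a model for $\C\otimes\Omega$. We write $E_{ij}$ for the matrix units, with indices modulo $n$.

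For a linear code $\C$, define
\[
\fg(\C)=\{(g,h)\in L_n\times L_n:\ g\circ f+f\circ h\in\C\text{ for all }f\in\C\}.
\]
This space is defined by linear equations, so the analogous space $\fg(\overline\C)$ is its extension to $\Omega$. The idealisers of $\C$ correspond to the pairs $(g,0)$ and $(0,h)$ in $\fg(\C)$. Directly from the definitions,
\begin{equation}\label{eq:gprops}
\begin{aligned}
\fg(u\circ\C^\rho\circ v)&=\{(u\circ g^\rho\circ u^{-1},\,v^{-1}\circ h^\rho\circ v):(g,h)\in\fg(\C)\},\\
\fg(\C^\perp)&=\{(\hat g,\hat h):(g,h)\in\fg(\C)\}.
\end{aligned}
\end{equation}

\section{Construction of new linear MRD-codes}

For $\eta,a\in\Fqn$, $i\geq1$ and $\eps=\pm1$, let
\[
e_i^\eps(a;\eta)=ax^{\sigma^i}+\eps\big(N_i(\eta)\,a\,x\big)^{\sigma^{-i}}.
\]

\begin{theorem}\label{thm:mrd}
Let $1\leq k\leq n-1$, and let $\eta\in\Fqn$ satisfy $N(\eta)\neq1$. Then
\[
\cS_k(\eta,\sigma)=\Big\{a_0x+\sum_{i=1}^{k-1}e_i^+(a_i;\eta):a_i\in\Fqn\Big\}
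\quad\text{and}\quad
\cA_k(\eta,\sigma)=\Big\{\sum_{i=1}^{k}e_i^-(a_i;\eta):a_i\in\Fqn\Big\}
\]
are linear MRD-codes with parameters $[n^2,nk,n-k+1]$. If $\eta\neq0$, then their adjoints are $\cS_k(\eta^{-1},\sigma)$ and $\cA_k(\eta^{-1},\sigma)$, and
\[
\cS_k(\eta,\sigma)^\perp=\cA_{n-k}(\eta^{-1},\sigma).
\]
\end{theorem}

\begin{proof}
For $\eta=0$ both codes are equivalent to $\G_{k,\sigma}$, so let $\eta\neq0$. The statement on adjoints holds because the adjoint of $e_i^\eps(a;\eta)$ is $\eps\,e_i^\eps(N_i(\eta)a;\eta^{-1})$.

Let $f\in\cS_k(\eta,\sigma)$ be given by $a_0,\ldots,a_{k-1}$, not all zero. In Lemma \ref{lem:kernels} take $p_0=a_0$, and $p_i=a_i$, $p_{-i}=(N_i(\eta)a_i)^{\sigma^{-i}}$ for $1\leq i\leq k-1$. Then $P_1=f$, while
\[
P_\eta=a_0x+\sum_{i=1}^{k-1}\Big(N_i(\eta)a_ix^{\sigma^i}+(a_ix)^{\sigma^{-i}}\Big)=\hat f.
\]
As $N(\eta)\neq N(1)$, the lemma gives
\[
2\dim\ker f=\dim\ker f+\dim\ker\hat f\leq2(k-1).
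\]
Thus $\rank f\geq n-k+1$. In particular $f\neq0$, so $\cS_k(\eta,\sigma)$ has dimension $nk$ and is an MRD-code.

Next we check that $\cA_k(\eta,\sigma)$ has dimension $nk$. Suppose $\sum_{i=1}^ke_i^-(a_i;\eta)=0$, and put $a_i=0$ for $k<i<n$. Comparing coefficients gives $a_{n-i}=(N_i(\eta)a_i)^{\sigma^{-i}}$ for $1\leq i\leq n-1$. Using this for both $i$ and $n-i$, we get
\[
a_i=N_{n-i}(\eta)^{\sigma^i}N_i(\eta)a_i=N(\eta)a_i,
\]
and so every $a_i$ is zero.

Finally, let $1\leq i\leq k-1$ and $1\leq j\leq n-k$. Then $i+j\not\equiv0\pmod n$. Hence $b(e_i^+(a;\eta),e_j^-(c;\eta^{-1}))$ vanishes if $i\neq j$, and for $i=j$ it equals
\[
\Tr(ac)-\Tr\big(N_i(\eta)N_i(\eta^{-1})ac\big)=0.
\]
Also $b(ax,e_j^-(c;\eta^{-1}))=0$. By dimensions, $\cS_k(\eta,\sigma)^\perp=\cA_{n-k}(\eta^{-1},\sigma)$. Theorem \ref{thm:delsarte} now shows that all the codes $\cA_k(\eta,\sigma)$ are MRD-codes.
\end{proof}

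\begin{remark}
The excluded value $\eta=1$ gives spaces of symmetric and alternating forms, as in \cite{Schmidt,DG}. There $P_\eta$ and $P_1$ coincide, and the factor $2$ in the proof is lost.
\end{remark}

\begin{remark}
Finiteness plays no part in Lemma \ref{lem:kernels} or in the rank bound for $\cS_k$. These codes therefore exist for any cyclic Galois extension of degree $n$ containing a non-zero element of norm different from $1$.
\end{remark}

For the rest of this section we assume $N(\eta)\notin\{0,1\}$, which is possible precisely when $q\geq3$. We put $(l,\eps)=(k-1,1)$ for $\cS_k$ and $(l,\eps)=(k,-1)$ for $\cA_k$. Duality replaces $l$ by $n-1-l$.

The code $\cS_1$ is a field, $\cA_1$ is of the form (\ref{eq:gtf}) up to equivalence, and $\cS_2$ is equivalent to a twisted Gabidulin code. We call the codes other than these and their duals {\it proper}. They are the codes with $2\leq l\leq n-3$, that is,
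\[
\cS_k\ \text{ for }\ 3\leq k\leq n-2,\qquad\qquad\cA_k\ \text{ for }\ 2\leq k\leq n-3.
\]
For $n\geq5$ these two ranges together cover all $2\leq k\leq n-2$.

Call a code {\it short} if $2l<n$. For each of our codes $\C$, at least one of $\C$ and $\C^\perp$ is short. Define $w_j\in\Fqn^\times$ for $j\in\mathbb Z$ by $w_0=1$ and $w_{j+1}=\eta^{\sigma^j}w_j$, so that
\[
w_{j+n}=N(\eta)w_j.
\]
If $\C$ is short, then its Dickson matrices satisfy $M_{j+i,j}=\eps N_i(\eta)^{\sigma^j}M_{j,j+i}$ for $1\leq i\leq l$. They vanish at cyclic distance greater than $l$ from the diagonal, and on the diagonal in the case of $\cA_k$. Comparing dimensions, $\overline\C$ is spanned by the matrices
\begin{equation}\label{eq:B}
B_{ij}=w_iE_{ij}+\eps w_jE_{ji},\qquad i,j\in\mathbb Z,\quad1\leq|i-j|\leq l,
\end{equation}
together with the $E_{jj}$ in the case of $\cS_k$. Up to scalars, there is one matrix $B_{ij}$ for each unordered pair of residues at cyclic distance between $1$ and $l$.

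\begin{theorem}\label{thm:notnear}
No proper code is near-Gabidulin.
\end{theorem}

\begin{proof}
If a linear code satisfies (\ref{eq:near}), then its dual composed with $x^{\sigma^{-k}}$ satisfies (\ref{eq:near}) with $n-k$ in place of $k$. So it suffices to consider a short proper code $\C$. By (\ref{eq:B}), every $M\in\overline\C$ has $M_{ij}\neq0$ if and only if $M_{ji}\neq0$. Hence if $\overline\C$ contains a rank one matrix $uv^T$, the vectors $u$ and $v$ have the same support.

Suppose $\C$ is near-Gabidulin, so that it contains a subspace equivalent to some $\G_{k-1,\sigma'}$. Note that $\overline{\G_{k-1,\sigma'}}$ is spanned by matrix units, $k-1$ of them in each row.

If $\C=\cA_k(\eta,\sigma)$, then $k\geq2$, so $\overline\C$ contains a rank one matrix. This is impossible, as all diagonal entries are zero. If $\C=\cS_k(\eta,\sigma)$, then $k\geq3$, so $\overline\C$ contains $uv^T$ for a fixed $u\neq0$ and all $v$ in a two-dimensional space. Some non-zero $v$ in this space vanishes at a chosen position in the support of $u$, which is again a contradiction.
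\end{proof}

Two further lemmas will give us the idealisers, automorphisms and equivalence classes.

\begin{lemma}\label{lem:g}
If $\C$ is proper, then $\fg(\C)=\{((\alpha+\lambda)x,\alpha x):\alpha\in\Fqn,\ \lambda\in\Fq\}$. In particular both idealisers of $\C$ are $\Fq$.
\end{lemma}

\begin{proof}
The given pairs lie in $\fg(\C)$, because
\[
(\alpha x)\circ e_i^\eps(a;\eta)+e_i^\eps(a;\eta)\circ(\alpha x)=e_i^\eps\big((\alpha+\alpha^{\sigma^i})a;\eta\big).
\]
By (\ref{eq:gprops}) we may assume that $\C$ is short, and it is enough to show that $\dim\fg(\overline\C)\leq n+1$.

For each invertible diagonal matrix $t$ over $\Omega$, the map $M\mapsto tMt$ preserves $\overline\C$. Therefore $\fg(\overline\C)$ is preserved by $(X,Y)\mapsto(tXt^{-1},t^{-1}Yt)$, and is spanned by weight vectors for this torus. These are the pairs of diagonal matrices, and the pairs $(\xi E_{ab},\zeta E_{ba})$ with $a\not\equiv b$.

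Suppose $(X,Y)=(\xi E_{ab},\zeta E_{ba})$ is a non-zero element of $\fg(\overline\C)$. Choose integer representatives with $1\leq|a-b|\leq n/2$. We treat $a>b$; the other case is its mirror image. For any integer $c\not\equiv a$ with $1\leq|c-b|\leq l$, the matrix
\[
XB_{bc}+B_{bc}Y=\xi w_bE_{ac}+\eps\zeta w_cE_{ca}
\]
is a non-zero element of $\overline\C$. It must then be a multiple of $B_{a,c+mn}$ for an integer $m$ with $|c+mn-a|\leq l$. It follows that $\xi\neq0$ and
\[
\zeta/\xi=N(\eta)^m\,w_b/w_a.
\]
First take $c=b-l$. Then $l<a-c<n$, which forces $m=1$. Next take $c=b+1$ if $a\neq b+1$, and $c=b+2$ otherwise; this is allowed as $l\geq2$. Then $0<|c-a|<n/2$, which forces $m=0$. Thus $N(\eta)=1$, a contradiction.

So $\fg(\overline\C)$ consists of pairs $(\diag(\xi_j),\diag(\zeta_j))$. Applying such a pair to $B_{j,j+1}$ shows that $\xi_j+\zeta_{j+1}=\xi_{j+1}+\zeta_j$. Hence $\xi_j-\zeta_j$ is constant, and the dimension is at most $n+1$.
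\end{proof}

\begin{lemma}\label{lem:equal}
Two proper codes, with the same $k$ and with parameters $(\eta,\sigma)$ and $(\eta',\sigma')$, are equal if and only if they belong to the same family and $(\eta',\sigma')$ is $(\eta,\sigma)$ or $(1/\eta^{\sigma^{-1}},\sigma^{-1})$.
\end{lemma}

\begin{proof}
The polynomial $e_i^\eps(a;\eta)$ is $\eps$ times the corresponding polynomial formed from $(1/\eta^{\sigma^{-1}},\sigma^{-1})$ and the coefficient $(N_i(\eta)a)^{\sigma^{-i}}$. So the condition is sufficient.

Conversely, suppose both codes equal $\C$. They belong to the same family, since $x$ lies in $\cS_k$ but not in $\cA_k$. By duality we may assume that they are short.

Join two distinct elements $i,j$ of the Galois group if $M_{ij}\neq0$ for some $M\in\overline\C$, and in that case put $r(i,j)=M_{ji}/M_{ij}$. This labelled graph depends only on $\C$. By (\ref{eq:B}), $r(i,j)=\eps w_j/w_i$ for integer representatives with $|i-j|\leq l$. Call a triangle {\it flat} if the product of $r$ around it is $\eps$.

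A triangle lifts to a path in $\mathbb Z$ with three steps of size at most $l$. Its endpoints differ by $mn$ with $m\in\{0,\pm1\}$, and the product of $r$ is $\eps N(\eta)^m$. So the triangle is flat exactly when $m=0$. Consequently, for $1\leq d\leq l$, the flat triangles on the edge $\{j,j+d\}$ correspond to the integers in $[j+d-l,j+l]$ other than $j$ and $j+d$. There are $2l-d-1$ of these.

The edges lying in the most flat triangles are therefore the edges $\{\tau,\tau\sigma\}$, and so $\sigma'=\sigma^{\pm1}$. By the first paragraph we may assume $\sigma'=\sigma$. Then $\eps\eta'=r(0,1)=\eps\eta$.
\end{proof}

\begin{theorem}\label{thm:equiv}
Two proper codes, with the same $k$ and with parameters $(\eta,\sigma)$ and $(\eta',\sigma')$, are equivalent if and only if they belong to the same family and, for some $\rho\in\Aut(\Fq)$,
\[
(N(\eta'),\sigma')=(N(\eta)^\rho,\sigma)\qquad\text{or}\qquad(N(\eta'),\sigma')=(1/N(\eta)^{\rho},\sigma^{-1}).
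\]
The automorphism group of a proper code with parameters $(\eta,\sigma)$ consists of the maps
\[
f\mapsto\alpha f^\rho(\beta x),\qquad\alpha,\beta\in\Fqn^\times,\quad\rho\in\Aut(\Fqn),\quad\eta^\rho(\alpha/\beta)^{\sigma-1}=\eta.
\]
\end{theorem}

\begin{proof}
Let $f\mapsto u\circ f^\rho\circ v$ be an equivalence between proper codes. By Lemma \ref{lem:g} and (\ref{eq:gprops}), both $u$ and $v$ normalise the field $\{\gamma x:\gamma\in\Fqn\}$. Hence $u=\alpha x^\tau$ and $v=(\beta x)^{\tau'}$ for some $\alpha,\beta\in\Fqn^\times$ and $\tau,\tau'\in\Gal(\Fqn/\Fq)$. Moreover $\gamma^{\tau\tau'}-\gamma\in\Fq$ for all $\gamma\in\Fqn$.

If $\tau\tau'\neq1$, the map $\gamma\mapsto\gamma^{\tau\tau'}-\gamma$ has rank at least $n/2>1$. So $\tau'=\tau^{-1}$. After absorbing $\tau$ into $\rho$, the equivalence is $f\mapsto\alpha f^\rho(\beta x)$.

Any map of this form sends $e_i^\eps(a;\eta)$ to $e_i^\eps(\alpha\beta^{\sigma^i}a^\rho;\eta'')$, where $\eta''=\eta^\rho(\alpha/\beta)^{\sigma-1}$. It therefore sends the code with parameters $(\eta,\sigma)$ to the code of the same family with parameters $(\eta'',\sigma)$. By Hilbert's Theorem 90, as $\alpha/\beta$ varies, $\eta''$ runs through all elements of norm $N(\eta)^\rho$. Both claims now follow from Lemma \ref{lem:equal}.
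\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Take a proper code. It is not of kind (I) by Theorem \ref{thm:notnear}, and not of kind (III) by Lemma \ref{lem:g}.

A code of kind (II) lies in $\mathbb F_{q_0^n}[X;\theta]/(F(X^n))\simeq M_n(\Fq)$, where $q=q_0^s$ and $s=\deg F\geq2$, and $X^n$ represents a scalar matrix. It consists of polynomials of degree at most $sk$, and contains $X^j$ for $1\leq j\leq sk-1$. For $j=\max(1,sk-n+1)$ we have $sk<j+n<sn$, so it does not contain $X^nX^j$. Thus it is not $\Fq$-linear, and cannot be equivalent to our code.

The class of proper codes is closed under adjoints and duals, so these comparisons cover adjoints and duals as well. Finally, by Theorem \ref{thm:equiv}, each family which is proper for the given $k$ contains exactly $\nu\varphi(n)/2$ equivalence classes. Here $\nu\geq(q-2)/e$ is the number of orbits of $\Aut(\Fq)$ on $\Fq\setminus\{0,1\}$.
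\end{proof}

\section{Semifields contained in the codes $\cA_2$}\label{sec:semi}

The codes above give nothing new for $k=1$, but some of their subcodes do. Let $\lambda,\mu,\nu\in\Fqn^\times$, and consider the $\Fq$-trilinear form
\[
T(x,y,z)=\Tr\,\det\begin{pmatrix}x&y&z\\D_\lambda x&D_\mu y&D_\nu z\\D_\lambda^2x&D_\mu^2y&D_\nu^2z\end{pmatrix}.
\]
Define $R_x\in L_n$ by $\Tr(zR_x(y))=T(x,y,z)$, and put $\cP(\lambda,\mu,\nu)=\{R_x:x\in\Fqn\}$. Expanding along the first column shows that for $(\mu,\nu)=(1,\eta)$ we have
\[
R_a=e_2^-\big(\lambda a^\sigma;\eta\big)-e_1^-\big(\lambda\lambda^\sigma a^{\sigma^2}+(\eta a)^{\sigma^{-1}};\eta\big).
\]
So $\cP(\lambda,1,\eta)$ is a subcode of $\cA_2(\eta,\sigma)$. If $\omega\in\Fq$ is a primitive cube root of unity, then $\cP(\omega,1,\omega^2)$ is the spread set of the presemifield of Nagy and Zhou \cite{NZ}, with $w=-\omega$ in their notation.

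\begin{theorem}\label{thm:semi}
Let $n\geq5$, and suppose that $N(\lambda),N(\mu),N(\nu)$ are distinct and non-zero. Then $\cP=\cP(\lambda,\mu,\nu)$ is the spread set of a presemifield of dimension $n$ over $\Fq$. Its three nuclei have order $q$, and it is not isotopic to a field or a generalised twisted field.
\end{theorem}

\begin{proof}
Fix $x\neq0$, and write $y=xu$ and $z=xv$. Then $D_\mu^iy=(D_\lambda^ix)(D_{\mu/\lambda}^iu)$, and similarly for $z$. Put
\[
U=D_{\mu/\lambda}u-u,\qquad V=D_{\nu/\lambda}v-v,\qquad c=x\,(D_\lambda x)(D_\lambda^2x),\qquad\eta=\nu/\mu.
\]
Taking the factor $D_\lambda^ix$ out of row $i$ of the determinant, for $i=0,1,2$, and subtracting consecutive rows, we obtain
\begin{equation}\label{eq:factor}
T(x,y,z)=\Tr\big(c\,(U\,D_{\nu/\lambda}V-V\,D_{\mu/\lambda}U)\big)=-\Tr\big(V\,h(U)\big),\qquad h=e_1^-(c\mu/\lambda;\eta).
\end{equation}
The maps $u\mapsto U$ and $v\mapsto V$ are invertible, because $N(\mu/\lambda)\neq1$ and $N(\nu/\lambda)\neq1$. The map $h$ is a non-zero element of $\cA_1(\eta,\sigma)$, so it is invertible by Theorem \ref{thm:mrd}. Hence $R_x$ is invertible, and $\cP$ is a spread set.

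We will show that $\dim\fg(\cP)\leq4$. Identify $\Fqn\otimes\Omega$ with $\Omega^n$ by means of $x\mapsto(x^{\sigma^j})_j$. For $X\in\Omega^n$, let $\Delta(X)$ be the determinant of the bilinear form $T(X,\cdot,\cdot)$. The identity (\ref{eq:factor}) remains valid whenever all $X_j$ are non-zero. It shows that $\Delta$ is a non-zero constant times $(\prod_jX_j)^{-2}\det M$, where the non-zero entries of $M$ are
\[
M_{j,j+1}=m_j,\qquad M_{j+1,j}=-\eta^{\sigma^j}m_j,\qquad m_j=\kappa_jX_jX_{j+1}X_{j+2},
\]
for some non-zero constants $\kappa_j$.

If $n$ is odd, then $\det M=(1-N(\eta))\prod_jm_j$. So $\Delta$ is a non-zero multiple of $Q=\prod_jX_j$.

If $n$ is even, let $K_r$, $H_r$ and $\Pi_r$ be the products of the $m_j$, the $\eta^{\sigma^j}$ and the $X_j$ respectively, taken over $j\equiv r\pmod2$. Then
\[
\det M=\pm(K_0-H_1K_1)(K_1-H_0K_0),
\]
and $K_r$ is a non-zero multiple of $\Pi_r^2\Pi_{1-r}$. So $\Delta=QQ'$, where $Q$ and $Q'$ are linear combinations of $\Pi_0$ and $\Pi_1$ with all coefficients non-zero. Since $H_0H_1=N(\eta)\neq1$, they span the same space as $\Pi_0$ and $\Pi_1$, and hence they are coprime.

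As $x\mapsto R_x$ is injective, $\fg(\overline\cP)$ can be identified with the space of triples of matrices $(A,B,C)$ over $\Omega$ satisfying
\begin{equation}\label{eq:der}
T(AX,Y,Z)+T(X,BY,Z)+T(X,Y,CZ)=0.
\end{equation}
For such a triple, let $\delta=\sum_{i,j}A_{ij}X_j\,\partial/\partial X_i$. Jacobi's formula gives $\delta\Delta=-(\tr B+\tr C)\Delta$. Hence $\delta Q$ is a scalar multiple of $Q$; when $n$ is even this uses that $Q$ and $Q'$ are coprime.

For $i\neq j$, the polynomials $X_j\,\partial Q/\partial X_i$ are non-zero multiples of distinct monomials, none of which occurs in $Q$. When $n$ is even this uses $n/2\geq3$. Therefore $A$ is diagonal. Permuting the arguments of $T$ only permutes $\lambda,\mu,\nu$ and possibly changes the sign, so $B$ and $C$ are diagonal too.

Write $a_j,b_j,c_j$ for the diagonal entries. The monomial $X_iY_{i'}Z_{i''}$ occurs in $T$ whenever $i,i',i''$ are three consecutive residues, in any order. For these indices, (\ref{eq:der}) gives $a_i+b_{i'}+c_{i''}=0$. Comparing different orders shows that $a_j-b_j$ and $a_j-c_j$ are independent of $j$. It follows that $a_j+a_{j+1}+a_{j+2}$ is constant, so $a_{j+3}=a_j$. The triple is thus determined by $a_0,a_1,a_2,b_0$, and $\dim\fg(\cP)\leq4$.

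If one of $A,B,C$ is zero, then the other two are scalar. So the idealisers of $\cP$ and of the opposite spread set are $\Fq$, and all three nuclei have order $q$.

On the other hand, if $\C$ is a code (\ref{eq:gtf}), then $\fg(\C)$ contains every pair $(\alpha x,\beta x)$ with $\alpha+\beta^\tau=(\alpha+\beta)^\rho$. These are $n$ linear conditions over $\Fq$ on $2n$ unknowns, so $\dim\fg(\C)\geq n\geq5$. By (\ref{eq:gprops}), $\cP$ is not equivalent to $\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
When $q\geq4$ there are three distinct non-zero norms. Take $\cP$ for $k=1$ and $\cP^\perp$ for $k=n-1$, and apply Theorems \ref{thm:semi} and \ref{thm:delsarte} together with (\ref{eq:gprops}).
\end{proof}

\begin{remark}
Taking $n=5$, the conclusion of Kaplansky's conjecture fails over every finite field with at least four elements. Theorem \ref{thm:semi} does not apply to $q=2$ or $q=3$. For these two fields, examples in every prime dimension $n\geq5$ were already known: Knuth's binary semifields \cite{Knuth}, and the Coulter--Matthews and Ding--Yuan semifields (see \cite{CH}).
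\end{remark}

\section{Representation as matrices}

The smallest proper codes occur for $q=3$ and $n=5$. Take $x^\sigma=x^3$ and $\eta=-1$. Then
\[
\cA_2(-1,\sigma)=\{ax^3+bx^9-b^{27}x^{27}+a^{81}x^{81}:a,b\in\mathbb F_{243}\}
\]
is a $[25,10,4]$ MRD-code over $\mathbb F_3$. With $a_j=a^{3^j}$ and $b_j=b^{3^j}$, its Dickson matrices are
\[
\begin{pmatrix}
0&a_0&b_0&-b_3&a_4\\
a_0&0&a_1&b_1&-b_4\\
-b_0&a_1&0&a_2&b_2\\
b_3&-b_1&a_2&0&a_3\\
a_4&b_4&-b_2&a_3&0
\end{pmatrix}.
\]
The zero diagonal and the symmetric support, which were used in Theorem \ref{thm:notnear}, are visible here. The dual of this code is the $[25,15,3]$ MRD-code
\[
\cS_3(-1,\sigma)=\{cx+ax^3+bx^9+b^{27}x^{27}-a^{81}x^{81}:a,b,c\in\mathbb F_{243}\}.
\]
By Theorem \ref{thm:equiv}, replacing $\sigma$ by $\sigma^2$ gives one further equivalence class in each case.

All our constructions need at least two distinct non-zero norms, and so they give nothing new over $\mathbb F_2$. Whether $M_n(\mathbb F_2)$, for large $n$, contains a linear MRD-code with $2\leq k\leq n-2$ which is not equivalent to a generalised Gabidulin code remains open.

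\end{document}
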